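# Blow-up for the Burgers equation with transverse viscosity: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collot, Ghoul and Masmoudi constructed solutions of $u_t+uu_x=u_{yy}$ that form a self-similar shock modulated by a flat blow-up of the semilinear heat equation. We prove their main theorem in full, using one contraction in one space dimension and the maximum principle with monomial barriers. The proof needs no spectral theory, energy estimates, modulation, bootstrap or topological argument. It also covers data whose shape in $x$ is far from the profile. A last section proves their companion theorem on logarithmic blow-up, with a better rate.

## 1. Results

We study
$$u_t+uu_x-u_{yy}=0,\qquad (x,y)\in\mathbb R^2. \tag{1}$$
Fix an integer $i\ge1$ and put $n=2i$, $m=2i+1$, $N=2i+2$. The Burgers profile $\Psi_i$ is defined by $X=-\Psi_i(X)-\Psi_i(X)^m$; see [EF]. Given a blow-up time $T$, write $\tau=T-t$ and $s=-\log\tau$, and set
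$$\theta=\tau+ay^{2k}\quad(k\ge2),\qquad\qquad \theta=\tau+\frac{y^2}{8s}\quad(k=1).$$
With $\lambda=\theta^{1+1/(2i)}$, define the remainder $\tilde u$ by
$$u=b^{-1}\lambda^{\frac1{2i+1}}\,\Psi_i(bx/\lambda)+\tilde u .$$

The following is the main theorem of [CGM] (Theorem 3 there).

**Theorem 1.** *Let $i\ge1$ and $k\ge2$ be integers and let $a,b>0$. There is $T^*>0$ such that for every $0<T<T^*$, equation (1) has a Schwartz class solution, odd in $x$ and even in $y$, that blows up at time $T$ and satisfies*
$$\tau^{-\frac1{2i}}u\big(t,\tau^{1+\frac1{2i}}X,\tau^{\frac1{2k}}Z\big)\to b^{-1}(1+aZ^{2k})^{\frac1{2i}}\,\Psi_i\Big(\frac{bX}{(1+aZ^{2k})^{1+\frac1{2i}}}\Big) \tag{2}$$
*in $C^1$ on compact sets. Moreover, for some $C,\eta>0$,*
$$\|\partial_x\tilde u\|_{L^\infty(\mathbb R^2)}\le C\tau^{-1+\eta}. \tag{3}$$

In [CGM] the exponents on the right of (2) are printed as $1/2$ and $3/2$, their values for $i=1$. We deduce Theorem 1 from a stronger statement.

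**Theorem 2.** *Let $i\ge1$ and $k\ge2$. There are $T,a>0$ and a nonzero, nonnegative, even $\xi_0\in C_c^\infty(\mathbb R)$ with the following property. Let $u_0$ be any Schwartz function, odd in $x$, such that*

- *$u_0=-\xi_0(y)x+\zeta_0(y)x^m+O(x^{m+1})$ as $x\to0$, with $\zeta_0\ge0$ and $\zeta_0\not\equiv0$;*
- *$u_0/x$ is nondecreasing in $x>0$.*

*Then the solution blows up at time $T$ and satisfies (2) and (3) for some $b>0$, with $\eta=1/\big(2(2i+5)\max(i,k)\big)$.*

The companion result of [CGM] (Theorem 2 there) concerns $k=1$. It uses the space $\mathcal B$ of $C^4$ functions with norm
$$\|u\|_{\mathcal B}=\sum_{j+l\le4}\big\|\langle x\rangle^{j-4}\langle y\rangle^{l}(\langle y\rangle^3+\langle x\rangle)^{11/3}\,\partial_x^j\partial_y^lu\big\|_{L^\infty}.$$

**Theorem 3.** *Let $k=1$, $i\ge1$ and $b>0$. There is a Schwartz class solution, odd in $x$ and even in $y$, that blows up at a time $T$. It satisfies (2) in $C^1$ on compact sets, with $\tau^{1/(2k)}$ replaced by $\sqrt{\tau s}$ and $a=1/8$, and*
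$$\|\partial_x\tilde u\|_{L^\infty}\le C\tau^{-1}s^{-1}\log s .$$
*For $i=1$, all data with the same symmetries in a ball of $\mathcal B$ around $u(0)$ blow up in the same way, each with its own $T$ and $b$.*

The symmetry restriction on perturbations is also that of [CGM]; see Comments 1 and 2 there.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [CGM]. It first analyses two parabolic equations on the axis $x=0$, using Hermite decompositions, modulation, two bootstrap arguments and Brouwer's theorem. A third bootstrap then controls the solution in the plane. That step uses $L^{2q}$ energy estimates weighted by eigenfunctions, with up to two derivatives along adapted vector fields. The case $k=1$ is sketched there, with the rate $s^{-1/4}$.

Flat blow-up for $\xi_t=\xi_{yy}+\xi^2$ is due to Herrero–Velázquez [HV] and Bricmont–Kupiainen [BK]. The later proof of Duong–Nouaili–Zaag [DNZ] still uses a spectral decomposition and topological shooting. Logarithmic blow-up for this equation was constructed in [BK] and shown to be stable by Merle–Zaag [MZ]. Hou–Nguyen–Wang [HNW] gave a proof of that case without spectral analysis.

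### What is new

Theorem 2 and the rate in Theorem 3 are new. The main contribution is the proof of Theorem 1 in Sections 2–5, which rests on three observations.

1. The inequality $xu_x\ge u$ on $x>0$ is preserved by (1). It gives existence up to time $T$ and replaces the bootstrap.
2. Once the Taylor polynomial in $x$ is subtracted, powers of the rescaled variable $X$ are barriers. They do not depend on $y$, so the viscosity does not act on them. Only unweighted $C^1$ information on the axis is then needed.
3. After a Möbius change of unknown, flat blow-up on the axis follows from a contraction for the ordinary heat equation, in the original variables.

From [CGM] I take two ideas: reducing to the axis, and matching the solution there so that the error vanishes to high order. Weighted pointwise estimates in self-similar variables are familiar in shock formation; see [BSV]. The contraction is of Lyapunov–Perron type. Section 6 uses the normalisation of [HNW]. No result of these papers is assumed.

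**Notation.** The $C^j$ norm is the supremum of all derivatives up to order $j$. The function $\chi$ is smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

## 2. Standard tools

**The maximum principle.** Let $I$ be a closed interval and consider
$$\mathcal P=\partial_t+b_1\partial_x+b_2\partial_y-\nu\partial_y^2+c\qquad\text{on }[t_0,t_1]\times I\times\mathbb R .$$
Assume that $\nu\ge0$ and $c$ are bounded, and that $b_1,b_2$ grow at most linearly. Call an endpoint of $I$ an *entrance* if $b_1$ points strictly into $I$ somewhere along it.

If $w$ has polynomial growth, $\mathcal Pw\ge0$, and $w\ge0$ at $t_0$ and at the entrances, then $w\ge0$. To see this, add $\varepsilon e^{At}(1+x^2+y^2)^p$, with $p$ and then $A$ large, and examine a first zero.

We mostly use the following consequence. Let $\Phi\ge0$ have polynomial growth and satisfy $\mathcal P\Phi\ge\delta\Phi$, where $0<\delta\le1$. If $|w|\le M\Phi$ at $t_0$ and at the entrances, then
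$$|\mathcal Pw|\le M\Phi\quad\Longrightarrow\quad |w|\le\delta^{-1}M\Phi. \tag{4}$$

**Local theory.** Put $v=-u$ and $\mathcal L=\partial_t-v\partial_x-\partial_y^2$. Then
$$\mathcal Lv=0,\qquad \mathcal Lv_x=v_x^2,\qquad \mathcal Lv_y=v_xv_y,\qquad \mathcal L(v-xv_x)=v_x\,(v-xv_x). \tag{5}$$
Schwartz data have a unique maximal Schwartz solution, and it continues as long as $\|v_x\|_\infty$ stays bounded. The same holds in the class $\mathcal X$ of functions that are odd in $x$ and satisfy $|\partial_x^j\partial_y^lv|\le C\langle x\rangle^{1-j}$ for $j+l\le4$. This class contains the elements of $\mathcal B$ that are odd in $x$, and is needed only in Section 6.

These facts are standard, for the following reason. By (5), $v_x$ is bounded for a time depending only on $\|v_x(0)\|_\infty$. The derivatives of each order $\ge2$ solve a linear system with principal part $\mathcal L$, whose coefficients and sources involve only lower orders. So, while $v_x$ is bounded, the maximum principle propagates the weighted bounds order by order. Regularisation and compactness give existence, and the linear equation for a difference gives uniqueness.

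**The axis.** Suppose that $v$ is odd in $x$ and that initially
$$v=\xi x-\zeta x^m+O(x^{m+1}).$$
Compare Taylor coefficients in $v_t=vv_x+v_{yy}$. Those of orders strictly between $1$ and $m$ solve, successively, homogeneous linear heat equations with zero data. So the expansion persists, and
$$\xi_t=\xi_{yy}+\xi^2,\qquad \zeta_t=\zeta_{yy}+N\xi\zeta. \tag{6}$$

## 3. From the axis to the plane

In this section $k\ge1$. By oddness we work in $x\ge0$. Let $\ell=(\tau/a)^{1/(2k)}$ if $k\ge2$ and $\ell=\sqrt{8\tau s}$ if $k=1$. Set
$$X=bx\tau^{-m/n},\qquad Z=y/\ell,\qquad V(s,X,Z)=b\tau^{-1/n}v,\qquad \kappa=-\ell_s/\ell,\qquad \nu=\tau/\ell^2 .$$
Then
$$\Lambda V=VV_X,\qquad \Lambda=\partial_s-\tfrac1n+\tfrac mnX\partial_X+\kappa Z\partial_Z-\nu\partial_Z^2,$$
and $V=fX-gX^m+O(X^{m+1})$, where
$$f=\tau\xi,\qquad g=b^{-n}\tau^N\zeta .$$

### The profile

Define $U(X,Z)$ by
$$X=(1+Z^{2k})U+U^m,$$
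and put
$$F=(1+Z^{2k})^{-1},\qquad G=F^N,\qquad d=V-U .$$
Since $U=-F^{-1/n}\Psi_i(F^{m/n}X)$, statement (2) says that $d\to0$ in $C^1$ on compact sets. Also $\partial_x\tilde u=-\tau^{-1}d_X$.

The function $v$ defined by $x=(\tau+y^{2k})v+v^m$ solves $v_t=vv_x$. In the new variables this gives
$$(\Lambda-\mathcal E)U=UU_X,\qquad \mathcal E=\big(\kappa-\tfrac1{2k}\big)Z\partial_Z-\nu\partial_Z^2. \tag{7}$$

We need the bounds
$$0<U_X\le U/X\le\min(F,X^{-n/m}),\qquad |(X\partial_X)^j\partial_Z^l(U/X)|\le C_{j,l}\langle Z\rangle^{-l}F. \tag{8}$$
The first follows from $U_X=(F^{-1}+mU^n)^{-1}$, $U/X=(F^{-1}+U^n)^{-1}$ and $U^m\le X$. For the second, write $U=FX\,h(F^mX^n)$, where $h:[0,\infty)\to(0,1]$ is the smooth solution of $h+wh^m=1$. Since $wh'=-h(1-h)/(m-nh)$, every $(w\partial_w)^jh$ is bounded, and the bound follows.

Moreover $h=1-w+w^2h_2(w)$ with $h_2$ smooth. Hence
$$U=FX-GX^m+r,\qquad r=X^{2m-1}F^{2m+1}h_2(F^mX^n). \tag{9}$$

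### Two comparison lemmas

Fix
$$\delta=\frac1{(m+4)\max(n,2k)},$$
and let $\Sigma_K=[0,K]\times\mathbb R$. Both lemmas concern a solution on an interval $[s_0,s_1)$, $s_1\le\infty$. We assume that there is a positive function $\epsilon(s)$ with
$$\|f-F\|_{C^1}+\|g-G\|_{C^1}+\big|\kappa-\tfrac1{2k}\big|+\nu\le\epsilon,\qquad -\delta\epsilon\le\epsilon'\le0. \tag{H}$$

Let
$$\mathcal D=\partial_s+\big(\tfrac mnX-V\big)\partial_X+\kappa Z\partial_Z-\nu\partial_Z^2 .$$
For any function $W$, put $R=\Lambda W-WW_X$ and $e=V-W$. Subtracting the two equations and differentiating gives a triangular system:
$$\begin{aligned}
(\mathcal D-\tfrac1n-W_X)\,e&=-R,\\
(\mathcal D+1-V_X-W_X)\,e_X&=W_{XX}e-R_X,\\
(\mathcal D+\kappa-\tfrac1n-V_X)\,e_Z&=W_Ze_X+W_{XZ}e-R_Z.
\end{aligned}\tag{10}$$

**Lemma 4 (strips).** *For each $K\ge1$ there are $\epsilon_K,C_K>0$, depending only on $i,k,K$, with the following property. Assume (H) with $\epsilon\le\epsilon_K$, and assume $V_X\le1+\delta$. If $\|d(s_0)\|_{C^{m+1}(\Sigma_K)}\le M\epsilon(s_0)$ with $M\ge1$, then*
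$$\|d(s)\|_{C^1(\Sigma_K)}\le C_KM\epsilon(s)\qquad\text{on }[s_0,s_1).$$

*Proof.* Let $A=fX-gX^m$ and $A_0=FX-GX^m$, and take
$$W=A+r=U+(A-A_0).$$
The terms of degree at most $m$ in $X$ in the equations for $V$ and $U$ give
$$\Lambda A=AA_X-mg^2X^{2m-1},\qquad (\Lambda-\mathcal E)A_0=A_0\partial_XA_0-mG^2X^{2m-1}.$$
Combining these with (7), we obtain
$$R=\mathcal Er-m(g^2-G^2)X^{2m-1}-\partial_X\big((A-A_0)r\big).$$
By (9) and (H), on $\Sigma_K$ we have
$$|R|+X|R_X|+|R_Z|\le C_K\epsilon X^{m+1},\qquad |W_{XX}|+|W_Z|+|W_{XZ}|\le C_K .$$
For $\epsilon_K$ small we also have $W_X\le1+\delta$ and $\kappa\ge\frac1{2k}-\delta$.

Since $V\le(1+\delta)X$, the drift satisfies $\frac mnX-V\ge(\frac1n-\delta)X$, and it vanishes at $X=0$. So $[0,K]$ has no entrance, and
$$\mathcal D(\epsilon X^j)\ge\big(\tfrac jn-(j+1)\delta\big)\epsilon X^j .$$
For the three operators $\mathcal P$ in (10), this gives:

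| unknown | barrier $\Phi$ | lower bound for $\mathcal P\Phi/\Phi$ |
|---|---|---|
| $e$ | $\epsilon X^{m+1}$ | $\frac1n-(m+3)\delta$ |
| $e_X$ | $\epsilon X^m$ | $\frac1n-(m+3)\delta$ |
| $e_Z$ | $\epsilon X^m$ | $\frac1{2k}-(m+3)\delta$ |

Each lower bound is at least $\delta$.

The function $e=d-(A-A_0)$ is the remainder in the Taylor expansion of $d$ to order $m$ in $X$. So at time $s_0$ each unknown is bounded by $CM$ times its barrier. Applying (4) to the three equations in turn, we get
$$|e|\le C_KM\epsilon X^{m+1},\qquad |e_X|+|e_Z|\le C_KM\epsilon X^m .$$
Finally, $\|A-A_0\|_{C^1(\Sigma_K)}\le C_K\epsilon$. ∎

No smallness of $M$ is required in this lemma.

**Lemma 5 (exterior).** *Assume (H), and assume $V\le X/2$ and $V_X\le1/2$ for $X\ge8$. Suppose that $|d_X|\le M\epsilon$, with $M\ge1$, holds everywhere at time $s_0$ and on $\Sigma_8$ at all times. Then $|d_X|\le CM\epsilon$ everywhere, with $C=C(i,k)$.*

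*Proof.* Use (10) on $X\ge8$ with $W=U$, so that $e=d$ and $R=\mathcal EU$. By (8),
$$U_X\le U/X\le\tfrac14,\qquad |XU_{XX}|\le C,\qquad |R|\le C\epsilon X,\qquad |R_X|\le C\epsilon .$$
Take the barrier $\epsilon X$ for the first equation and $\epsilon$ for the second. In both cases
$$\mathcal P\Phi/\Phi\ge1-\tfrac12-\tfrac14-\delta\ge\delta .$$
At $s=s_0$ and at $X=8$ we have $|d_X|\le M\epsilon$ and, by integration, $|d|\le M\epsilon X$. So (4) gives first $|d|\le CM\epsilon X$ and then $|d_X|\le CM\epsilon$. ∎

## 4. Flat blow-up on the axis

**Proposition 6.** *Let $k\ge2$. There are $T,a>0$ and a nonzero, nonnegative, even $\xi_0\in C_c^\infty$ with the following property. For every nonzero Schwartz function $\zeta_0\ge0$, the solution of (6) exists on $[0,T)$, and for some $b,C>0$,*
$$\|f-F\|_{C^1}+\|g-G\|_{C^1}\le C\tau^{1/(8k)} .$$

We use elementary heat kernel bounds. Let $T\le1/2$, and let $w$ solve $w_t-w_{yy}=S$ with $w(0)=0$ and $|S|\le\tau^{-\gamma}$. If $(j,\gamma)=(1,\frac14)$ or $(0,\frac12)$, then
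$$|\partial_y^jw|\le CT^{1/4},\qquad |\partial_y^jw(t,y)-\partial_y^jw(t',y')|\le C\Delta^{1/4}, \tag{11}$$
where $\Delta=|y-y'|+|t-t'|^{1/2}$.

Indeed, the $j$-th derivative of the heat kernel at time $\sigma$ has $L^1$ norm at most $C\sigma^{-j/2}$. A shift of parabolic size $\Delta$, forward in time, changes it in $L^1$ by at most $C\sigma^{-j/2}(\Delta/\sqrt\sigma)^{1/4}$. In Duhamel's formula $|S(t-\sigma)|\le\sigma^{-\gamma}$, and $j/2+\gamma=3/4$. So the integrals converge, and the part between $t$ and $t'$ is $O(|t-t'|^{1/4})$. For $\gamma=\frac12$ the same formula also gives
$$|w_y|\le C\int_0^t\sigma^{-1/2}(\tau+\sigma)^{-1/2}\,d\sigma\le C|\log\tau|. \tag{12}$$

*Proof of Proposition 6.*

**Step 1: a change of unknown.** Write
$$\xi=\frac{1-\psi}{H},\qquad H=\tau+(1-\tau)\psi,\qquad\text{so that}\qquad \frac1H=1+(1-\tau)\xi. \tag{13}$$
For constant $\psi$ this solves $\xi_t=\xi^2$. Also $\partial\xi/\partial\psi=-H^{-2}$. The equation for $\xi$ therefore becomes
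$$\psi_t-\psi_{yy}=-2(1-\tau)\psi_y^2/H. \tag{14}$$

Fix a smooth even function $\psi_*$ with $\psi_*=y^{2k}$ for $|y|\le\frac12$, $\psi_*=1$ for $|y|\ge1$, and $0<\psi_*\le1$ for $y\ne0$. Put
$$\rho=(\tau+\psi_*)^{1/(2k)} .$$
Then $\rho$ is comparable to $\tau^{1/(2k)}+\min(|y|,1)$, and $\rho\ge\tau^{1/(2k)}\ge\tau^{1/4}$.

We work with functions on $[0,T)\times\mathbb R$ that are even in $y$ and continuous together with the derivatives appearing in the norms
$$\|\varphi\|=\max_{j\le2k}\,\sup\,\rho^{j-2k}|\partial_y^j\varphi|,\qquad \|S\|'=\max_{j\le2k-1}\,\sup\,\rho^{j+2-2k}|\partial_y^jS| .$$
In Steps 2 and 3, constants are independent of $T$.

**Step 2: the linear problem.** *For small $T$ there is a linear map $S\mapsto\varphi=\mathcal KS$ such that $\varphi_t-\varphi_{yy}=S$, the datum $\varphi(0)$ is smooth and supported in $[-\frac12,\frac12]$, and*
$$\|\mathcal KS\|\le CT^{1/(2k)}\|S\|' .$$

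Let $\|S\|'\le1$. Then $|\partial_y^jS|\le C$ for $j\le2k-2$, and $|\partial_y^{2k-1}S|\le\tau^{-1/4}$. By (11), the solution with zero datum has $C^{2k}$ norm at most $CT^{1/4}$. By the equation, its $y$-derivatives of order at most $2k-2$ are Lipschitz in $t$, so they have limits at $t=T$.

Add to it the solution of the homogeneous heat equation with datum
$$\chi(4y)\sum_{j=0}^{k-1}c_j\frac{y^{2j}}{(2j)!} .$$
For $j<k$, the derivative of order $2j$ of this solution at $(T,0)$ is $c_j+O(T|c|)$. So there is a unique $c$, linear in $S$ and of size $O(T^{1/4})$, for which the sum $\varphi$ satisfies $\partial_y^{2j}\varphi(T,0)=0$ for all $j<k$.

Odd derivatives vanish at $y=0$ by evenness. Thus
$$\|\varphi(t)\|_{C^{2k}}\le CT^{1/4},\qquad |\partial_y^j\varphi(t,0)|\le C\tau\quad(j<2k).$$
Since $k\ge2$, this includes $j=2$. Hence $|\varphi_t(t,0)|\le C\tau+\tau^{1-1/k}$, and so $|\varphi(t,0)|\le C\tau^{2-1/k}$. Together these bounds imply
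$$|\partial_y^j\varphi(t,0)|\le C\tau^{(2k-j+1)/(2k)}\qquad(0\le j<2k). \tag{15}$$
Taylor's formula now gives $|\partial_y^j\varphi|\le CT^{1/(2k)}\rho^{2k-j}$ for $|y|\le1$ and $j\le2k$. For $|y|\ge1$ this follows from the $C^{2k}$ bound.

**Step 3: the contraction.** With $\psi=\psi_*+\varphi$, equation (14) reads
$$\varphi_t-\varphi_{yy}=S(\varphi):=\psi_*''-2(1-\tau)\psi_y^2/H .$$
On the ball $\|\varphi\|\le\frac12$ we have
$$H\ge(1-\tau)(\tau+\psi)\ge\tfrac14\rho^{2k},\qquad |\partial_y^j\psi|\le C\rho^{2k-j}\quad(j\le2k). \tag{16}$$
By the Leibniz rule, on this ball
$$\|S(\varphi)\|'\le C,\qquad \|S(\varphi_1)-S(\varphi_2)\|'\le C\|\varphi_1-\varphi_2\| .$$
So for small $T$ the map $\varphi\mapsto\mathcal KS(\varphi)$ is a contraction of the ball.

Its fixed point gives a solution $\xi$ on $[0,T)$, bounded on compact time intervals. The datum $\psi(0)$ is smooth. It equals $\psi_*$ for $|y|\ge\frac12$, and it is at most $\frac32\psi_*+\frac T2<1$ for $|y|\le\frac12$. Hence $\xi_0$ is nonzero, nonnegative and in $C_c^\infty$. Consequently $\xi$ is smooth and nonnegative.

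**Step 4: the asymptotics of $\xi$.** By (11), $\partial_y^{2k}\psi$ is Hölder continuous up to $t=T$. Define
$$a=\partial_y^{2k}\psi(T,0)/(2k)! .$$
Then $a\ge\frac12$, because $\|\varphi\|\le\frac12$. For $|y|\le\frac12$ we have $\partial_y^{2k}\psi=(2k)!\,a+O(\rho^{1/4})$. There, Taylor's formula and (15) give
$$|\partial_y^j(H-\theta)|\le C\rho^{2k-j+1/4}\qquad(j=0,1).$$

Put $P=\tau/H$ and note that $F=\tau/\theta$. Since $\partial_Z=\ell\partial_y$ and $\ell\le C\rho$, we get for $j=0,1$
$$|\partial_Z^jP|\le C\tau\rho^{-2k},\qquad |\partial_Z^j(P-F)|\le C\tau\rho^{-2k+1/4}\le C\tau^{1/(8k)}. \tag{17}$$
These bounds also hold for $|y|\ge\frac12$, where $P$, $F$ and their first derivatives are $O(\tau)$. By (13), $f=(P-\tau)/(1-\tau)$. This proves the estimate for $f$.

**Step 5: the asymptotics of $\zeta$.** By (13), $J=1/H$ satisfies $J_t-J_{yy}=\xi J$. Hence $B=H^N\zeta$ solves
$$B_t-B_{yy}=2N\omega B_y+N(N-1)\omega^2B,\qquad \omega=-H_y/H. \tag{18}$$
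By (16), $|\omega|\le C\tau^{-1/4}$, with $C$ independent of $T$.

For $t_1<T$, let
$$M=\sup_{t\le t_1}\big(\|B\|_\infty+\tau^{1/4}\|B_y\|_\infty\big).$$
The right side of (18) is bounded by $CM\tau^{-1/2}$. So (11) and (12) give
$$M\le C\|B(0)\|_{C^1}+CT^{1/8}M .$$
Fix $T$ small, depending only on $i$ and $k$. Then $M$ is bounded independently of $t_1$. Applying (11) and (12) once more, we find that $\beta=B(T,0)$ exists and
$$|B-\beta|\le C\rho^{1/4},\qquad |B_y|\le C|\log\tau|. \tag{19}$$

We claim that $\beta>0$. Since $\xi\ge0$, we have $\zeta\ge e^{t\partial_y^2}\zeta_0>0$ for $t>0$. So $B$ is a positive supersolution of $\partial_t-\partial_y^2-2N\omega\partial_y$. Fix $t_0\in(0,T)$ and let $c=\min_{|y|\le1}B(t_0,y)>0$. For $C$ large, independent of $t_0$, the function
$$c\Big(1-y^2-C\int_{t_0}^t(T-t')^{-1/4}\,dt'\Big)$$
is a subsolution on $|y|\le1$. It lies below $B$ at $t=t_0$ and at $|y|=1$, and hence throughout. Taking $t_0$ close to $T$ gives $\beta>0$.

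Set $b=\beta^{1/n}$. Then $g=\beta^{-1}BP^N$, and (17) and (19) give $\|g-G\|_{C^1}\le C\tau^{1/(8k)}$. ∎

## 5. Proof of the main theorem

**Proof of Theorem 2.** Take $T,a,\xi_0$ and $b$ from Proposition 6.

By hypothesis, $v-xv_x\ge0$ on $x\ge0$ at $t=0$. By (5) and the maximum principle, this persists. So $v/x$ is nonincreasing in $x>0$, and
$$-\|v_x(0)\|_\infty\le v_x\le v/x\le\xi(t,y). \tag{20}$$
The first inequality comes from $\mathcal Lv_x\ge0$. Hence the Schwartz solution exists on $[0,T)$. It blows up at $T$, since $\tau v_x(t,0,0)\to1$.

Here $\kappa=1/(2k)$ and $\nu=a^{1/k}\tau^{1-1/k}$. Since $\delta\le1/(8k)$, Proposition 6 gives (H) with $\epsilon=Ce^{-\delta s}$. By (20), $V_X\le f\le1+\delta$ for large $s$. For each $K$, apply Lemma 4 from a sufficiently late time, with $M$ large enough to cover the data at that time. It gives
$$\|d(s)\|_{C^1(\Sigma_K)}=O(e^{-\delta s}),$$
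which proves (2).

For $X\ge8$ and $s$ large, monotonicity and the case $K=8$ give
$$V_X\le V/X\le V(s,8,Z)/8\le\tfrac14+O(e^{-\delta s})\le\tfrac12 .$$
Lemma 5 now yields $\|d_X\|_\infty\le Ce^{-\delta s}$ for large $s$. On the remaining compact time interval, $d_X$ is bounded. This proves (3) with $\eta=\delta$. ∎

**Proof of Theorem 1.** Apply Theorem 2 to
$$u_0(x,y)=-\xi_0(y)\,x\,e^{-x^{2i}}\chi(x).$$
The solution is odd in $x$ and even in $y$, and satisfies (2) and (3) for one triple $(T,a,b)$. For $c_1,c_2>0$, the symmetry
$$u\mapsto c_1^2c_2^{-1}\,u(c_1^2t,c_2x,c_1y)$$
changes this triple to
$$\big(c_1^{-2}T,\ c_1^{2k-2}a,\ c_2c_1^{-2m/n}b\big).$$
So any prescribed $a,b>0$ are attained, with some blow-up time $T^*$. Translation in time gives every $T<T^*$. ∎

## 6. The logarithmic case

This section is not needed for Theorems 1 and 2. Now $k=1$ and $F=(1+Z^2)^{-1}$. Lemmas 4 and 5 apply unchanged, so the main task is to replace Proposition 6.

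Following [HNW], normalise an even solution of (6) by its Taylor coefficients at $y=0$:
$$\alpha=\frac1{\xi(t,0)},\qquad L^2=-\frac{2\xi(t,0)}{\xi_{yy}(t,0)},\qquad \mu=\alpha^N\zeta(t,0),\qquad \hat\nu=\frac\alpha{L^2},$$
$$\hat f=\alpha\,\xi(t,LZ)=F+p,\qquad \hat g=\frac{\zeta(t,LZ)}{\zeta(t,0)}=G+q .$$
Then $p=O(Z^4)$ and $q=O(Z^2)$ at $Z=0$. Let $D=\|p\|_{C^6}+\|q\|_{C^6}$.

**Lemma 7.** *There are $\nu_*,C>0$, depending only on $i$, with the following property. Suppose that at time $t_1$ the functions $\xi,\zeta$ are even and bounded with all their derivatives, that $\alpha,L^2,\mu>0$, and that*
$$D<\hat\nu<\nu_*,\qquad |1/\hat\nu+8\log\alpha|<1. \tag{21}$$
*Then $\xi$ blows up at a finite time $T$, and for some $b>0$ we have, on $[t_1,T)$,*
$$|\alpha/\tau-1|+|L/\ell-1|+|\mu/b^n-1|+D\le Cs^{-1}\log s .$$

*Proof.* Let $d\sigma=dt/\alpha$, $\hat\kappa=-L_\sigma/L$ and $\mathcal T=\partial_\sigma+\hat\kappa Z\partial_Z$. Evaluate (6), and the second derivative of its first equation, at $y=0$. This gives
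$$\begin{aligned}
\alpha_t&=-1+2\hat\nu,& \hat\kappa&=\tfrac12-5\hat\nu-\tfrac14\hat\nu\,\partial_Z^4p(0),\\
(1/\hat\nu)_\sigma&=8+\tfrac12\partial_Z^4p(0),\qquad& \mu_\sigma/\mu&=\hat\nu\,q_{ZZ}(0).
\end{aligned}\tag{22}$$
Using $\frac12ZF'=F^2-F$, we also obtain
$$\begin{aligned}
\mathcal Tp+(1-\hat f-F)p&=\hat\nu(\hat f_{ZZ}+2\hat f)-(\hat\kappa-\tfrac12)ZF',\\
\mathcal Tq+N(1-\hat f)q&=NGp+\hat\nu\big(\hat g_{ZZ}-\hat g_{ZZ}(0)\hat g\big)-(\hat\kappa-\tfrac12)ZG'.
\end{aligned}\tag{23}$$

Work on the maximal interval on which $D\le1/(10N)$. There $\hat\kappa=\frac12+O(\hat\nu)$. For $\nu_*$ small, we also have $-\hat\nu/4\le\hat\nu_\sigma<0$.

*Size of $p$ and $q$.* Let $w=\min(|Z|,2)$. The first right side in (23) is $O(\hat\nu)$ in $C^4$. It vanishes to fourth order at $Z=0$, because the left side does. So it is $O(\hat\nu w^4)$. Along the characteristics of $\mathcal T$ with $Z\ne0$,
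$$\mathcal T(p/w^4)+\big(1-\hat f-F+4\hat\kappa\mathbf 1_{|Z|<2}\big)\,p/w^4=O(\hat\nu).$$
The coefficient in brackets is at least $\frac12$, since $F\le1$ everywhere and $F\le\frac15$ for $|Z|\ge2$. Integrating gives $|p|\le C\hat\nu w^4$.

The second right side in (23) is then $O(\hat\nu w^2)$. The coefficient for $q/w^2$ is $N(1-\hat f)+2\hat\kappa\mathbf 1_{|Z|<2}\ge\frac12$. So $|q|\le C\hat\nu w^2$.

*Sixth derivatives.* Differentiating (23) six times gives
$$\begin{aligned}
\big|(\mathcal T-\hat\nu\partial_Z^2+6\hat\kappa+1-2\hat f)\,\partial_Z^6p\big|&\le C(\hat\nu+\|p\|_{C^5}),\\
\big|(\mathcal T-\hat\nu\partial_Z^2+6\hat\kappa+N(1-\hat f))\,\partial_Z^6q\big|&\le C(\hat\nu+\|q\|_{C^5}+\|p\|_{C^6}).
\end{aligned}$$
Both zeroth order coefficients are at least $1$, so $\hat\nu$ is a barrier.

Let $Q$ be the supremum of $\|\partial_Z^6p\|_\infty/\hat\nu$ over a compact time interval starting at $t_1$. The interpolation inequality
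$$\|p\|_{C^5}\le\varepsilon\|\partial_Z^6p\|_\infty+C_\varepsilon\|p\|_\infty$$
and (4) give $Q\le C\varepsilon Q+C_\varepsilon$. Hence $Q\le C$. The same argument then applies to $q$, and we conclude that $D\le C\hat\nu$.

For $\nu_*$ small this improves the assumed bound on $D$. By (22), the parameters $\alpha,L,\mu$ cannot degenerate in finite $\sigma$. So the estimate holds for all later $\sigma$.

*The parameters.* Since $\alpha_\sigma\le-\alpha/2$, the limit $\sigma\to\infty$ corresponds to a finite time $T$, at which $\alpha\to0$. Integrating $\alpha_t$ from $t$ to $T$ gives $\alpha=\tau(1+O(\hat\nu))$. As $ds/d\sigma=\alpha/\tau$, we obtain
$$\frac{d}{ds}\frac1{\hat\nu}=8+O(\hat\nu),\qquad \frac{d}{ds}\log\mu=O(\hat\nu^2).$$
By (21), $1/\hat\nu=8s+O(1)$ at $t_1$. So $\hat\nu$ is comparable to $1/s$, and then $1/\hat\nu=8s+O(\log s)$. This gives the estimate for $L=(\alpha/\hat\nu)^{1/2}$. Finally, $\mu=b^n(1+O(1/s))$ for some $b>0$. ∎

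**Proof of Theorem 3.** By scaling in $x$, which is an isomorphism of $\mathcal B$, it suffices to obtain one value of $b$.

*The data.* Fix a large number $s_*$. Put $\alpha_0=e^{-s_*}$ and $L_0=\sqrt{8\alpha_0s_*}$, and take
$$v(0,x,y)=\alpha_0^{1/n}\,V_0\big(x\alpha_0^{-m/n},\,y/L_0\big),\qquad V_0=\chi(X/R_0)\chi(Z/R_0)\,U .$$
At $t=0$ we have $(\alpha,L,\mu)=(\alpha_0,L_0,1)$ and $\hat\nu=1/(8s_*)$. By (8) and (9), for $R_0$ large, (21) holds at $t=0$ and
$$\|\partial_X(V_0-U)\|_\infty+\|V_0-U\|_{C^{m+1}(\Sigma_9)}<1/s_*. \tag{24}$$

If $i=1$, we also allow a small perturbation in $\mathcal B$ with the same symmetries. The $\mathcal B$ norm controls the norms in (24) and the $C^1$ norms of the data for (6). System (6) is well posed for bounded $C^1$ data, and it is smoothing for $t>0$. So we can choose $t_1\in(0,\alpha_0/s_*)$, and then the radius of the ball, so that every allowed datum has these properties:

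- (24) holds, and (21) holds at $t_1$;
- at $t_1$, the numbers $\alpha/\alpha_0$, $L/L_0$ and $\mu$ are within $1/s_*$ of $1$;
- for $t\le t_1$, the functions $\alpha_0\xi(t,L_0\,\cdot)$ and $\alpha_0^N\zeta(t,L_0\,\cdot)$ are within $1/s_*$ of $F$ and $G$ in $C^1$.

*Hypothesis (H).* Lemma 7 provides $T$ and $b$. For $t\ge t_1$,
$$f=\frac\tau\alpha\,\hat f\Big(\frac\ell LZ\Big),\qquad g=\frac\mu{b^n}\Big(\frac\tau\alpha\Big)^N\hat g\Big(\frac\ell LZ\Big).$$
For $t\le t_1$, the numbers $\tau/\alpha_0$, $\ell/L_0$ and $b$ are $1+O(s_*^{-1}\log s_*)$.

A change of scales by factors $1+O(\epsilon)$ moves $F$ and $G$ by $O(\epsilon)$ in $C^1$. By (8) and (9), it moves $U$ by $O(\epsilon)$ in the norms of (24). Also $\kappa=\frac12-\frac1{2s}$ and $\nu=\frac1{8s}$.

Therefore (H) holds for all $s\ge s_0=-\log T$ with $\epsilon=Cs^{-1}\log s$, and
$$\|d_X(s_0)\|_\infty+\|d(s_0)\|_{C^{m+1}(\Sigma_8)}\le\epsilon(s_0).$$
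Here $C$ depends only on $i$, so $\epsilon(s_0)\to0$ as $s_*\to\infty$.

*Conclusion.* The norm $\|d_X\|_\infty$ is continuous in time, since $v_{xt}=(vv_x+v_{yy})_x$ is bounded for $v\in\mathcal X$. As long as $\|d_X\|_\infty\le\delta$, the bounds (8) give $V_X\le1+\delta$ everywhere, and they give $V_X\le\frac12$ and $V\le X/2$ for $X\ge8$. Lemma 4 with $K=8$, followed by Lemma 5, then gives
$$\|d_X\|_\infty\le C\epsilon\le\delta/2,$$
provided $s_*$ is large.

By continuity and the continuation criterion, the solution exists on $[0,T)$ and satisfies $\|d_X\|_\infty\le Cs^{-1}\log s$. This is the stated bound on $\partial_x\tilde u$, and it forces blow-up at $T$. For each $K$, Lemma 4 applied from a late time gives $d\to0$ in $C^1(\Sigma_K)$. The argument applies to every datum in the ball, which proves the stability statement. ∎
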